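\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\iy}{\infty}

\title{A short proof of the law of large numbers for the many-server
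earliest-deadline-first queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The law of large numbers of Atar, Biswas and Kaspi for the many-server
earliest-deadline-first queue is given a short, self-contained proof.
Uniqueness for the fluid model equations is derived from an explicit
reflection formula for the reneging process. Convergence is derived from one
variance bound, Helly's theorem and a covering argument. The regularity of the
hazard rate and the moment bound assumed in the original theorem are not
needed.

\medskip\noindent{\bf AMS subject classifications:} 60F17, 60G57, 60K25, 68M20

\medskip\noindent{\bf Keywords:} many-server queues, earliest-deadline-first,
fluid limits, measure-valued processes, Skorohod map
\end{abstract}

\section{Introduction}

This paper gives a short proof of the law of large numbers (LLN) for the
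G/G/N+G queue under the \emph{earliest-deadline-first} (EDF) policy, as the
number $N$ of servers tends to infinity. The result is due to Atar, Biswas and
Kaspi \cite{ABK}. Their \emph{fluid model equations} (FME) couple a transport
equation for the ages of the customers in service with a Skorohod map for the
deadlines of the customers in the buffer. They proved that the FME have a unique
solution and that the scaled processes converge to it. We prove both statements
for the same equations, under weaker hypotheses.

For many-server queues that serve in order of arrival, Whitt \cite{Whitt}
proposed a fluid model with general distributions. Measure-valued limits were
obtained by Kaspi and Ramanan \cite{KR} without reneging, and by Kang and Ramanan
\cite{KangR} and Zhang \cite{Zhang} with reneging. Reed \cite{Reed} analyzed the
number in system by comparison with an infinite-server queue.

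For EDF with one server, diffusion limits appear in \cite{DLS,KLRS} and fluid
limits in \cite{DM,ABK1}. The measure-valued Skorohod map was introduced in
\cite{ABKR} and extended to networks in \cite{AS}. A many-server fluid model for
EDF was studied by Mandelbaum and Mom\v{c}ilovi\'c \cite{MM}. The only proof of the
many-server LLN known to us is that of \cite{ABK}, which builds on both
\cite{KR} and \cite{ABKR}. We simplify it in three places.

The first is uniqueness. It is proved in \cite{ABK} under either of two
assumptions, by two different arguments: a comparison of solutions in one case,
and a Skorohod problem with a moving barrier in the other. We show that under
either assumption, on a short time interval, the reneging process is an explicit
running maximum involving only the data, the state at the start of the interval
and the departure process (Proposition~\ref{prop:reflect}). A single contraction
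estimate then gives uniqueness. Two ingredients come from
\cite[Section~4.1]{ABK}: the observation that the most urgent part of the buffer
stays empty for a while once it has been emptied, and the final contraction.

The second is the service station. In \cite{ABK}, departures are compensated by
means of the hazard rate, tightness is proved for the departure measures and
their compensators, and the limit is identified using results of \cite{KR}. We
instead center the indicator that a customer is still in service, as is done for
infinite-server queues in \cite{KP} and for many-server queues in \cite{Reed}.
The centered indicators are orthogonal, and the resulting variance bound
(Lemma~\ref{lem:var}) is the only probabilistic estimate in the paper. The rest
is argued path by path, in the manner of \cite{Dai}.

The third is the requirement that, in the limit, mass reneges only when the
earliest deadline in the buffer equals the current time. In \cite{ABK}, following
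\cite{ABKR}, this is verified with the section theorem and a separate argument
for each of the two assumptions. We start from the same elementary bound on the
reneging count, but apply it directly to the limit and cover the exceptional
times by short intervals. Neither assumption is used in this step.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the
results. Uniqueness is proved in Section~\ref{sec:uniq}.
Section~\ref{sec:compact} extracts limits of the scaled processes, and
Section~\ref{sec:char} shows that they solve the FME. The proofs rely only on
textbook facts.

\medskip\noindent{\bf Notation.}
Let $\R_+=[0,\iy)$, $x^+=x\vee0$ and $x^-=(-x)\vee0$. When $x=\iy$, the interval
$[0,x]$ means $\R_+$. Write $\mean{f,m}=\int f\,dm$, and let $\calM$ be the space
of finite Borel measures on $\R_+$. Spaces of measures carry the weak topology,
metrized by the Prohorov metric, and spaces of right-continuous paths with left
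limits (RCLL) carry the $J_1$ topology. Convergence in distribution is denoted by
$\Rightarrow$, and `u.o.c.' means uniformly on compact time intervals.

For a real RCLL function $\psi$ with $\psi_0\ge0$, put
\[
\Gamma_2[\psi](t)=\sup_{s\le t}\psi_s^-,\qquad \Gamma_1[\psi]=\psi+\Gamma_2[\psi].
\]
Skorohod's lemma states that $\Gamma_2[\psi]$ is the unique nondecreasing RCLL
function $\eta$ such that $\eta_0=0$, $\psi+\eta\ge0$, and $\psi+\eta=0$
$d\eta$-a.e. The map $\Gamma_1$ is $2$-Lipschitz for the supremum norm on each
$[0,T]$.

\section{Model and state dynamics}\label{sec:model}

\subsection{Model description}

The $N$-th system consists of $N$ identical servers and an infinite buffer. It
starts with $X^N_0$ customers, of whom $X^N_0\wedge N$ are in service, and
$E^N_t$ customers arrive during $(0,t]$. Every customer not initially in service
has an absolute deadline, which is positive and strictly later than its arrival
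time. Service is non-idling and non-preemptive. A free server takes the waiting
customer with the earliest deadline, with ties resolved by order of arrival. A
customer who has not been admitted to service by its deadline reneges at that
time. At any instant, arrivals and service completions are registered before
admissions are decided. All processes are right-continuous.

The service time distribution $G$ has a density $g$. Put $G^c=1-G$,
$H=\sup\{x:G(x)<1\}\in(0,\iy]$, and let $h=g/G^c$ be the hazard rate on $[0,H)$.
Functions on $[0,H)$ are extended by zero to $[H,\iy)$. Note that $fG^c$ is
bounded and continuous on $\R_+$ whenever $f$ is bounded and continuous on
$[0,H)$.

Let $v_i$ be the service time of customer $i$. Let $x_i\in[0,H)$ be its age (the
time already spent in service) at time $0$, so $x_i=0$ unless it is initially in
service. Let $\calG^N$ be the $\sigma$-field generated by $X_0^N$, the initial
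ages, the arrival times and the deadlines. Given $\calG^N$, the $v_i$ are
independent and
\begin{equation}\label{eq:law}
\p(v_i>z\mid\calG^N)=G^c(z)/G^c(x_i),\qquad z\ge x_i.
\end{equation}
Thus service times are i.i.d.\ with law $G$, conditioned to exceed the initial
age for the customers initially in service. This conditioning is implicit in
\cite{ABK}, where all departures are compensated at the rate $h$.

Let $\gamma_i$ be the time at which customer $i$ enters service, with
$\gamma_i=-x_i$ if it is initially in service and $\gamma_i=\iy$ if it reneges.
The ages at time $t$ are recorded by the measure
\[
\nu^N_t=\sum_i\ind_{\{\gamma_i\le t<\gamma_i+v_i\}}\,\del_{t-\gamma_i}
\]
on $[0,H)$. Let $\calQ^N_t\in\calM$ be the counting measure of the deadlines of
the customers in the buffer at time $t$. Let $\al^N_t$ be the sum of $\calQ^N_0$
and the counting measure of the deadlines of the arrivals in $(0,t]$. Put
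$Q^N=\calQ^N(\R_+)$, $B^N=\mean{1,\nu^N}$ and $X^N=Q^N+B^N$. Finally, $K^N_t$,
$D^N_t$ and $R^N_t$ count the admissions, the service completions and the
renegings in $(0,t]$. Conservation of customers and non-idling give
\begin{equation}\label{eq:balN}
\begin{gathered}
Q^N_0+E^N=Q^N+K^N+R^N,\qquad K^N=B^N-B^N_0+D^N,\\
X^N=X^N_0+E^N-D^N-R^N,\qquad B^N=X^N\wedge N.
\end{gathered}
\end{equation}
A bar denotes division by $N$, as in $\bar\calQ^N=N^{-1}\calQ^N$.

\subsection{Representation in terms of the Skorohod map}

The policy enters the proof through the following relations, which also underlie
\cite{ABKR,ABK}.

\begin{lemma}\label{lem:pre}
For $0\le s\le t$ and $x\in[0,\iy]$,
\begin{gather}
\calQ^N_t[0,t]=0,\qquad
\calQ^N_t[0,x]=\Gamma_1\big[\al^N[0,x]-K^N-R^N\big](t),\label{eq:QN}\\
R^N_t-R^N_s\le\al^N_t(s,t],\qquad
R^N_t-R^N_s\le\calQ^N_s[0,t]+\al^N_t[0,t]-\al^N_s[0,t].\label{eq:RN}
\end{gather}
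\end{lemma}

\begin{proof}
The first identity says that no customer waits beyond its deadline. Let $\eta_t$
count the customers with deadline greater than $x$ who are admitted or renege in
$(0,t]$. Then $\calQ^N[0,x]=\al^N[0,x]-K^N-R^N+\eta$. If such a customer is
admitted at time $t$, then $\calQ^N_t[0,x]=0$ by the EDF rule. If it reneges at
time $t$, then $x<t$, and again $\calQ^N_t[0,x]=0$. Skorohod's lemma gives the
second identity. A customer who reneges in $(s,t]$ has its deadline in $(s,t]$,
and it is either in the buffer at time $s$ or arrives in $(s,t]$. This gives
\eqref{eq:RN}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Assumptions}

Call $(\calQ_0,\nu_0,\al,X_0)$ \emph{admissible data} if $X_0\in\R_+$,
$\calQ_0\in\calM$ is atomless with mass $(X_0-1)^+$, $\nu_0$ is a measure on
$[0,H)$ with mass $X_0\wedge1$, and
\begin{equation}\label{eq:alpha}
\al_t[0,x]=\calQ_0[0,x]+\int_0^{t\wedge x}\la_s\,\pi[0,x-s]\,ds,\qquad t,x\ge0.
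\end{equation}
Here the arrival rate $\la:\R_+\to\R_+$ is measurable and locally bounded, and the
patience distribution $\pi$ is a probability measure on $\R_+$ with $\pi\{0\}=0$.
Each $\al_t$ is then atomless, and $t\mapsto\al_t$ is continuous and
nondecreasing.

\begin{assumption}\label{ass:conv}
There are admissible data such that $\bar\al^N\Rightarrow\al$,
$\bar\nu^N_0\Rightarrow\nu_0$ and $\bar X^N_0\Rightarrow X_0$.
\end{assumption}

\begin{assumption}\label{ass:alt}
At least one of the following holds.
\begin{itemize}
\item[(a)] The measure $\nu_0$ is atomless, the set $\calZ$ of zeros of $g$ in
$[0,H)$ is finite, and $g$ is bounded away from zero on each compact subset of
$[0,H)\setminus\calZ$.
\item[(b)] $\pi[0,\kappa_1]=0$ for some $\kappa_1>0$.
\end{itemize}
\end{assumption}

These are hypotheses of \cite{ABK}. It is assumed there, in addition, that $h$ is
bounded or lower semicontinuous near $H$, and that
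$\sup_N\E\,\bar\al^N_T(\R_+)<\iy$ for every $T$. We use neither condition.

\subsection{Fluid model equations and statement of results}

\begin{definition}[FME]
Fix admissible data. Let $(\calQ,\nu,K,R)$ be continuous, where $\calQ$ takes
values in $\calM$ and starts at $\calQ_0$, $\nu$ takes values in the
sub-probability measures on $[0,H)$ and starts at $\nu_0$, and $K,R$ are
nonnegative and nondecreasing. Put
\[
\begin{gathered}
E_t=\al_t(\R_+)-\al_0(\R_+),\quad Q_t=\calQ_t(\R_+),\quad B_t=\mean{1,\nu_t},\quad
X_t=Q_t+B_t,\\
D_t=\int_0^t\mean{h,\nu_s}\,ds,\qquad
\sigma_t=\inf\operatorname{supp}\calQ_t\quad(\inf\emptyset=\iy).
\end{gathered}
\]
The quadruple solves the FME if, for all $t,x\ge0$ and
$\ph\in C^1_c([0,H)\times\R_+)$, one has $D_t<\iy$ and
\begin{gather}
\mean{\ph(\cdot,t),\nu_t}=\mean{\ph(\cdot,0),\nu_0}
+\int_0^t\mean{(\ph_x+\ph_s-h\ph)(\cdot,s),\nu_s}\,ds+\int_0^t\ph(0,s)\,dK_s,
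\label{f:transport}\\
Q_0+E_t=Q_t+K_t+R_t,\qquad Q_t=(X_t-1)^+,\qquad K_t=B_t-B_0+D_t,\label{f:bal}\\
\calQ_t[0,x]=\Gamma_1\big[\al[0,x]-K-R\big](t),\label{f:skor}\\
\calQ_t[0,t)=0,\label{f:expire}\\
\int_0^t(1-X_s)^+dR_s=0,\qquad \sigma_s=s\ \text{ for $dR$-a.e.\ }s.\label{f:ren}
\end{gather}
\end{definition}

In \cite{ABK}, equation \eqref{f:skor} is written as $\calQ=\Theta_1(\al,K+R)$,
where $\Theta_1$ is the first component of the measure-valued Skorohod map. The
two forms are the same, because
$\Theta_1(\al,\mu)[0,x]=\Gamma_1[\al[0,x]-\mu]$ \cite[Lemma~2.7]{ABKR}. From
\eqref{f:bal} we get $K_0=R_0=0$ and
\begin{equation}\label{eq:X}
X=X_0+E-D-R,\qquad B=X\wedge1,\qquad K=X\wedge1-B_0+D.
\end{equation}

\begin{theorem}\label{thm:uniq}
For admissible data satisfying Assumption~\ref{ass:alt}, the FME have at most one
solution.
\end{theorem}

\begin{theorem}\label{thm:lln}
Under Assumptions~\ref{ass:conv} and~\ref{ass:alt}, the FME have exactly one
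solution $(\calQ,\nu,K,R)$, and
$(\bar\calQ^N,\bar\nu^N,\bar K^N,\bar R^N)\to(\calQ,\nu,K,R)$ u.o.c.\ in
probability. In particular, the convergence holds in distribution.
\end{theorem}

\section{Uniqueness of solution to the FME}\label{sec:uniq}

\subsection{The transport equation}

For a finite measure $m$ on $[0,H)$, a nondecreasing RCLL function $k$ with
$k_0=0$, and a Borel function $f$ that is bounded or nonnegative, put
\begin{align}
S_t(f;m,k)&=\int\frac{(fG^c)(x+t)}{G^c(x)}\,m(dx)+\int_{[0,t]}(fG^c)(t-s)\,dk_s,
\label{eq:S}\\
\calD_t(m,k)&=\int\Big(1-\frac{G^c(x+t)}{G^c(x)}\Big)m(dx)+\int_0^tg(t-s)k_s\,ds.
\label{eq:calD}
\end{align}
The last integral equals $\int_{[0,t]}G(t-s)\,dk_s$ by Fubini's theorem. Hence
\begin{equation}\label{eq:SD}
\calD_t(m,k)=\mean{1,m}+k_t-S_t(1;m,k).
\end{equation}
The next lemma is due to Kaspi and Ramanan \cite[Theorem~4.1 and
Corollary~4.4]{KR}. We include a direct proof.

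\begin{lemma}\label{lem:transport}
Let $K$ be continuous and nondecreasing, with $K_0=0$. There is exactly one
continuous path $\nu$ of finite measures on $[0,H)$ that starts at $\nu_0$, has
$\int_0^t\mean{h,\nu_s}ds<\iy$ for all $t$, and satisfies \eqref{f:transport}. For
this path,
\begin{equation}\label{eq:explicit}
\mean{f,\nu_t}=S_t(f;\nu_0,K),\qquad \int_0^t\mean{h,\nu_s}\,ds=\calD_t(\nu_0,K).
\end{equation}
\end{lemma}

\begin{proof}
We label mass by the time $y$ at which it enters service. Let $\kappa$ be the sum
of $dK$ and the image of $\nu_0$ under $x\mapsto-x$. The first formula in
\eqref{eq:explicit} then reads
\begin{equation}\label{eq:kappa}
\mean{f,\nu_t}=\int_{(-\iy,t]}(fG^c)(t-y)\,\frac{\kappa(dy)}{G^c(y^-)}.
\end{equation}
This defines a continuous path, by dominated convergence. Taking $f=h$, so that
$fG^c=g$, and integrating in time gives the second formula in
\eqref{eq:explicit}. For each $y\le t$, the function
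$s\mapsto\ph(s-y,s)G^c(s-y)$ is absolutely continuous on $[y^+,t]$, with
derivative $(\ph_x+\ph_s-h\ph)(s-y,s)\,G^c(s-y)$. Integrating this over
$s\in[y^+,t]$, and then against $\kappa(dy)/G^c(y^-)$, gives \eqref{f:transport}.

Conversely, let $\nu$ be any such path and fix $t$. Let $\mu_s$ be the image of
$\nu_s$ under $x\mapsto s-x$, and let $\rho_r(dy)=\int_0^rh(s-y)\mu_s(dy)\,ds$.
Apply \eqref{f:transport} at time $r\le t$ to $\ph(x,s)=\psi(s-x)\chi(s)$, where
$\psi\in C^1_c((t-H,\iy))$ and $\chi$ is a smooth cutoff that equals $1$ on
$[0,t]$ and vanishes soon after $t$. Since $\ph_x+\ph_s=0$ for $s\le t$, we obtain
\[
(\mu_r+\rho_r)(dy)=\ind_{\{y\le r\}}\kappa(dy)\quad\text{on }(t-H,\iy),
\qquad r\le t.
\]
This linear equation has the integrating factor $w(r,y)=1/G^c((r-y)^+)$, whose
derivative in $r$ is $w'(r,y)=\ind_{\{y\le r\}}h(r-y)w(r,y)$. For a compact set
$A\subset(t-H,t]$, $w$ is bounded on $[0,t]\times A$, and Tonelli's theorem gives
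\begin{align*}
\int_Aw(t,y)\,\rho_t(dy)
&=\int_0^t\!\int_A\Big(w(s,y)+\int_s^tw'(r,y)\,dr\Big)h(s-y)\,\mu_s(dy)\,ds\\
&=\int_0^t\!\int_Aw'(r,y)\,(\mu_r+\rho_r)(dy)\,dr
=\int_A\big(w(t,y)-w(0,y)\big)\kappa(dy).
\end{align*}
As $\mu_t=\kappa-\rho_t$ on $A$, it follows that
$w(t,y)\mu_t(dy)=w(0,y)\kappa(dy)$ on $(t-H,t]$. This interval carries $\mu_t$, so
\eqref{eq:kappa} holds.
\end{proof}

\subsection{A reflection formula for the reneging process}

Let Assumption~\ref{ass:alt} hold, fix a solution to the FME, and fix $t_0\ge0$.
The assumption is used only in the following lemma, which says that a full
service station admits mass at least as fast as very urgent mass arrives.

\begin{lemma}\label{lem:rate}
For every sufficiently small $\del>0$,
\begin{equation}\label{eq:rate}
\mean{h,\nu_s}\ge\la_s\,\pi[0,\del]\qquad
\text{whenever $s\in[t_0,t_0+\del]$ and $Q_s>0$.}
\end{equation}
\end{lemma}

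\begin{proof}
Under (b), the right side vanishes for $\del\le\kappa_1$. Assume (a). If
$\nu_{t_0}=0$, then $B_s<1$, and so $Q_s=0$, for $s$ near $t_0$. Otherwise
$\nu_{t_0}$ is nonzero, and it is atomless by \eqref{eq:explicit}. It therefore
charges an open interval $J$ whose closure is a compact subset of
$(0,H)\setminus\calZ$. On $J$ we have $h\ge g\ge c$ for some $c>0$. By weak
continuity, $\mean{h,\nu_s}\ge c\,\nu_s(J)\ge c\,\nu_{t_0}(J)/2>0$ for $s$ near
$t_0$. Since $\la$ is locally bounded and $\pi[0,\del]\to0$ as $\del\to0$, the
claim follows.
\end{proof}

Write $q(t,x)=\calQ_t[0,x]$ and $L=K+R$. By \eqref{f:skor} and the Lipschitz
property of $\Gamma_1$, we have $|q(t,x')-q(t,x)|\le2\al_t(x,x']$ for $x<x'$, and
$q$ is continuous. Thus $q(t,t)=0$ by \eqref{f:expire}. Skorohod's lemma gives, for
$s\le t$,
\begin{equation}\label{eq:flow}
q(t,x)\ge q(s,x)+\al_t[0,x]-\al_s[0,x]-(L_t-L_s),
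\end{equation}
with equality if $q(\cdot,x)>0$ on $(s,t]$. For $t\ge t_0$, let
\[
F_t=q(t_0,t)+\al_t[0,t]-\al_{t_0}[0,t].
\]
This is the mass with deadline at most $t$ that is in the buffer at time $t_0$ or
arrives later. Up to time $t$, the service station can admit at most
$1-B_{t_0}+D_t-D_{t_0}$. The next result says that the reneged mass is the largest
shortfall so far.

\begin{proposition}\label{prop:reflect}
If $\del$ satisfies \eqref{eq:rate}, then for $t\in[t_0,t_0+\del)$,
\begin{equation}\label{eq:reflect}
R_t-R_{t_0}=\max_{s\in[t_0,t]}\big(F_s-(1-B_{t_0}+D_s-D_{t_0})\big)^+.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
Y_t=(L_t-L_{t_0}-F_t)+(1-B_t)=(1-B_{t_0}+D_t-D_{t_0}-F_t)+(R_t-R_{t_0}),
\]
where the second equality follows from \eqref{f:bal}. Taking $s=t_0$ and $x=t$ in
\eqref{eq:flow} gives $L_t-L_{t_0}\ge F_t$, so $Y\ge0$. By Skorohod's lemma and
\eqref{f:ren}, it is enough to prove that $Y_t=0$ at every
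$t\in[t_0,t_0+\del)$ with $\sigma_t=t$.

Fix such a $t$ and let $x\in(t,t_0+\del)$. Then $q(t,x)>0$, so $Q_t>0$ and
$B_t=1$. We claim that $q(\cdot,x)>0$ on $[t_0,t]$. If not, let $s<t$ be its last
zero in this interval. Then $Q>0$ on $(s,t]$, hence $B=1$ on $[s,t]$. By
\eqref{f:bal}, \eqref{eq:rate} and \eqref{eq:alpha},
\[
L_t-L_s\ge K_t-K_s=D_t-D_s\ge\int_s^t\la_r\,\pi[0,\del]\,dr\ge\al_t[0,x]-\al_s[0,x].
\]
The equality case of \eqref{eq:flow} now gives $q(t,x)\le0$, a contradiction.

Thus \eqref{eq:flow} is an equality for $s=t_0$. Letting $x\downarrow t$ gives
$0=q(t,t)=F_t-(L_t-L_{t_0})$. Together with $B_t=1$, this shows that $Y_t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
By \eqref{f:skor} and \eqref{eq:explicit}, a solution is determined on $[0,t]$ by
the restriction of $(K,R)$ to $[0,t]$. Suppose that two solutions differ, and let
$t_0\ge0$ be the largest time such that they agree on $[0,t_0]$. Choose $\del$ so
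that \eqref{eq:rate} holds for both and $G(\del)<1/3$. Write $\Delta$ for the
difference between the two solutions, and $\|\cdot\|$ for the supremum over
$[t_0,t_0+\del)$. The two solutions have the same $F$, $B_{t_0}$, $D_{t_0}$ and
$R_{t_0}$, so \eqref{eq:reflect} gives $\|\Delta R\|\le\|\Delta D\|$. By
\eqref{eq:explicit}, $\Delta D_t=\int_{t_0}^tg(t-s)\Delta K_s\,ds$. Using
\eqref{eq:X},
\[
\|\Delta K\|\le\|\Delta X\|+\|\Delta D\|\le\|\Delta R\|+2\|\Delta D\|
\le3\|\Delta D\|\le3G(\del)\|\Delta K\|.
\]
Hence $\Delta K$, $\Delta D$ and $\Delta R$ vanish on $[t_0,t_0+\del)$, contrary to
the choice of $t_0$.
\end{proof}

\section{Compactness of the scaled processes}\label{sec:compact}

Assumption~\ref{ass:conv} is in force from now on. Its limits are deterministic,
so the convergences in it hold in probability. We first show that $\bar\nu^N$
satisfies \eqref{eq:explicit} up to a small error.

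\begin{lemma}\label{lem:var}
For each $t\ge0$ and each bounded Borel function $f$,
\[
e^N_t(f):=\mean{f,\bar\nu^N_t}-S_t(f;\bar\nu^N_0,\bar K^N)\to0
\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
We have $Ne^N_t(f)=\sum_i\xi_i$, where the sum runs over the $X^N_0+E^N_t$
customers who have appeared by time $t$, and
\[
\xi_i=\ind_{\{\gamma_i\le t\}}f(t-\gamma_i)
\Big(\ind_{\{v_i>t-\gamma_i\}}-\frac{G^c(t-\gamma_i)}{G^c(x_i)}\Big),
\qquad|\xi_i|\le\|f\|_\iy.
\]
Write $j\prec i$ if $\gamma_j<\gamma_i$, or if $\gamma_j=\gamma_i$ and $j<i$. Let
$\calG_i$ be generated by $\calG^N$ and all service times other than $v_i$. The
value of $v_i$ affects the system only from time $\gamma_i+v_i>\gamma_i^+$ on.
Therefore $\gamma_i$ and $\xi_j\ind_{\{j\prec i\}}$ are $\calG_i$-measurable. By
\eqref{eq:law}, $\E[\xi_i\mid\calG_i]=0$, and so
$\E[\xi_i\xi_j\ind_{\{j\prec i\}}\mid\calG^N]=0$. Adding the same identity with $i$
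and $j$ exchanged gives $\E[\xi_i\xi_j\mid\calG^N]=0$ for $i\ne j$. Hence
\[
\E\big[e^N_t(f)^2\mid\calG^N\big]\le N^{-1}\|f\|_\iy^2\,(\bar X^N_0+\bar E^N_t).
\]
The right side tends to zero in probability, and the conditional Chebyshev
inequality completes the proof.
\end{proof}

Let $\calF$ consist of the constant $1$ and the piecewise linear continuous
functions with compact support in $[0,H)$ whose graphs have rational vertices.
This countable family of bounded Lipschitz functions determines weak convergence
of finite measures on $[0,H)$. Call a realization \emph{regular} along a
subsequence if, along that subsequence,
\[
\bar\al^N\to\al,\quad\bar\nu^N_0\to\nu_0,\quad\bar X^N_0\to X_0,\quad
e^N_t(f)\to0\ \text{ for all $f\in\calF$ and all rational $t\ge0$}.
\]
By Lemma~\ref{lem:var} and a diagonal argument, every subsequence has a further
subsequence along which almost every realization is regular.

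We shall use two elementary facts. Nondecreasing functions that converge
pointwise to a continuous function converge u.o.c. Also, paths $z^N$ in a metric
space converge u.o.c.\ to a continuous path $z$ if $z^N_{t_N}\to z_t$ whenever
$t_N\to t$.

\begin{lemma}\label{lem:compact}
Fix a realization that is regular along a subsequence. Along a further
subsequence, $(\bar\calQ^N,\bar\nu^N,\bar K^N,\bar R^N,\bar D^N)$ converges u.o.c.\
to a continuous limit $(\calQ,\nu,K,R,D)$. Each $\calQ_t$ is atomless,
\eqref{f:skor} holds, and
\begin{equation}\label{eq:limit}
\mean{f,\nu_t}=S_t(f;\nu_0,K),\qquad D_t=\calD_t(\nu_0,K).
\end{equation}
\end{lemma}

\begin{proof}
Since $\al$ is continuous and each $\al_t$ is atomless,
$\bar\al^N_t[0,x]\to\al_t[0,x]$ for all $t\ge0$ and $x\in[0,\iy]$. By monotonicity
the convergence is u.o.c.\ in $t$. In particular $\bar E^N\to E$.

\emph{The counting processes.} The functions $\bar K^N,\bar R^N,\bar D^N$ are
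nondecreasing and bounded by $\bar X^N_0+\bar E^N$. By Helly's theorem, along a
further subsequence they converge at every point to nondecreasing functions
$K,R,D$. By \eqref{eq:RN}, $R_t-R_s\le\al_T(s,t]$ for $s\le t\le T$, so $R$ is
continuous. By \eqref{eq:balN} and \eqref{eq:SD},
\[
\bar D^N_t=\calD_t(\bar\nu^N_0,\bar K^N)-e^N_t(1).
\]
In \eqref{eq:calD} the first integrand is bounded and continuous, and bounded
convergence applies to the second integral. Thus $D_t=\calD_t(\nu_0,K)$ for
rational $t$, where the right side is defined by \eqref{eq:calD}. The right side
is continuous in $t$ and $D$ is monotone, so the identity holds for all $t$, and
$D$ is continuous. By \eqref{eq:balN}, $K=(X_0+E-D-R)\wedge1-X_0\wedge1+D$, so $K$
is continuous as well. All three convergences are therefore u.o.c.

\emph{The buffer.} By \eqref{eq:QN}, for each $x\in[0,\iy]$,
\[
\bar\calQ^N[0,x]\to q(\cdot,x):=\Gamma_1\big[\al[0,x]-K-R\big]\quad\text{u.o.c.}
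\]
The function $q(t,\cdot)$ is nondecreasing and vanishes at $0$. It is continuous
on $[0,\iy]$, since $q(t,x')-q(t,x)\le2\al_t(x,x']$ for $x<x'$. So it is the
distribution function of an atomless measure $\calQ_t$ of mass $q(t,\iy)$. Each
$q(\cdot,x)$ is continuous, so $\calQ$ is continuous, and
$\bar\calQ^N_{t_N}\to\calQ_t$ whenever $t_N\to t$.

\emph{The ages.} Define the continuous path $\nu$ by \eqref{eq:limit}, and let
$f\in\calF$ have Lipschitz constant $\ell$. Since $fG^c$ is continuous and
$d\bar K^N\to dK$ weakly on each $[0,s]$, we have
$S_s(f;\bar\nu^N_0,\bar K^N)\to S_s(f;\nu_0,K)$. Hence
$\mean{f,\bar\nu^N_s}\to\mean{f,\nu_s}$ for rational $s$. Between two times, at
most $N$ customers remain in service, and all other changes in $\nu^N$ are due to
admissions and completions. Therefore
\[
|\mean{f,\bar\nu^N_t}-\mean{f,\bar\nu^N_s}|
\le\ell|t-s|+\|f\|_\iy\big(|\bar K^N_t-\bar K^N_s|+|\bar D^N_t-\bar D^N_s|\big).
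\]
Given $t_N\to t$, apply this to $t_N$ and a rational $s$, let $N\to\iy$, and then
let $s\to t$. This gives $\mean{f,\bar\nu^N_{t_N}}\to\mean{f,\nu_t}$ for all
$f\in\calF$, that is, $\bar\nu^N_{t_N}\to\nu_t$.
\end{proof}

\section{Characterization of limits}\label{sec:char}

\begin{proposition}\label{prop:char}
For every limit given by Lemma~\ref{lem:compact}, $(\calQ,\nu,K,R)$ solves the
FME.
\end{proposition}

\begin{proof}
By \eqref{eq:limit} and Lemma~\ref{lem:transport}, \eqref{f:transport} holds and
$D_t=\int_0^t\mean{h,\nu_s}ds$. Equation \eqref{f:skor} is part of
Lemma~\ref{lem:compact}. The initial conditions, the bound $B\le1$,
\eqref{f:bal} and \eqref{f:expire} follow by passing to the limit in
\eqref{eq:balN} and \eqref{eq:QN}. It remains to prove \eqref{f:ren}.

Fix $T$ and put $\Lambda=\sup_{[0,T+1]}\la$. Passing to the limit in the second
inequality of \eqref{eq:RN} and using \eqref{eq:alpha} gives
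\begin{equation}\label{eq:small}
R_{t+\eps}-R_t\le\calQ_t[0,t+\eps]+\eps\Lambda\,\pi[0,\eps],
\qquad t\le T,\quad 0<\eps\le1.
\end{equation}
The set $\{t\le T:\sigma_t>t\}$ is the union over $n\ge1$ of the closed sets
\[
A_n=\{t\in[0,T]:\calQ_t[0,t+1/n]=0\}.
\]
Let $\eps\le1/n$, and cover $[0,T]$ by at most $(T+1)/\eps$ closed intervals of
length $\eps$. If one of them, say $I$, meets $A_n$, let $t=\min(I\cap A_n)$. Then
$I\cap A_n\subset[t,t+\eps]$, and the first term on the right of \eqref{eq:small}
is zero. Summing over $I$,
\[
\int_{A_n}dR\le(T+1)\Lambda\,\pi[0,\eps].
\]
Letting $\eps\to0$ shows that $A_n$ is $dR$-null. Since $\sigma_t\ge t$ by
\eqref{f:expire}, we conclude that $\sigma_t=t$ for $dR$-a.e.\ $t$. At such times
$Q_t>0$, so $X_t>1$. This proves both parts of \eqref{f:ren}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
A solution exists by Lemma~\ref{lem:compact} and Proposition~\ref{prop:char}, and
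it is unique by Theorem~\ref{thm:uniq}. Given any subsequence, pass to a further
one along which almost every realization is regular. For such a realization, the
same three results show that every subsequence of the latter has a further
subsequence converging u.o.c.\ to the unique solution. So the scaled processes
converge u.o.c., almost surely, along the subsequence chosen. As the original
subsequence was arbitrary, the whole sequence converges in probability.
\end{proof}

\end{document}
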